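\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Almost Sure Martingale Approximation\\[4pt] from a Series of Coboundaries}

\bigskip

Abstract
\end{center}

We give a short proof of the theorem of Merlev\`ede, Peligrad and Peligrad on the error of martingale approximation under the Maxwell--Woodroofe condition, and of its almost sure consequences. An approximate solution of Poisson's equation is split into dyadic increments, each of which is controlled by Doob's inequality and a union bound. No maximal inequality for dependent sums and no ergodic theorem with rate is needed, and the assumption of moments of order greater than two is removed. One more step gives the quenched and the almost sure invariance principles under the Maxwell--Woodroofe condition alone.

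\bigskip

Key words: martingale approximation, Maxwell--Woodroofe condition, quenched functional CLT, law of the iterated logarithm.

\bigskip

AMS Subject Classification: 60F15, 60F17, 60G42.

\section{Introduction and notations}

Many limit theorems for a stationary process are obtained by comparing its partial sums with a martingale. A comparison in quadratic mean is enough for the central limit theorem. The law of the iterated logarithm, and limit theorems for a Markov chain started at a point, call for almost sure control of the error. The purpose of this paper is to derive both kinds of control from one elementary decomposition.

Let $T$ be an invertible, bi-measurable, measure preserving transformation of $(\Omega,\F,\PP)$, and let $\F_0\subseteq T^{-1}\F_0$ be a sub-$\sigma$-field of $\F$. Put $\F_k=T^{-k}\F_0$, $\E_k=\E(\cdot|\F_k)$ and $\PP_0=\PP(\cdot|\F_0)$. We write $\|\cdot\|$ for the norm of $\LL^2$, and
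\[
Uh=h\circ T,\qquad S_n(h)=h+Uh+\dots+U^{n-1}h .
\]
Fix a centered $X_0\in\LL^2(\F_0)$, not a.s.\ zero, and set $X_k=U^kX_0$ and $S_n=S_n(X_0)$. Additive functionals of stationary Markov chains take this form on path space.

By a \emph{martingale difference} we mean a variable $\delta\in\LL^2(\F_1)$ with $\E_0\delta=0$. Then $S_n(\delta)$ is an $(\F_n)$-martingale with stationary differences. Orthogonality and Doob's inequality give
\begin{equation}
\|S_n(\delta)\|=\sqrt n\,\|\delta\|,\qquad
\big\|\max_{k\le n}|S_k(\delta)|\big\|\le 2\sqrt n\,\|\delta\| . \label{doob}
\end{equation}
Our standing assumption is the condition of Maxwell and Woodroofe (2000):
\begin{equation}
\Delta_1<\infty,\qquad\text{where}\quad
\Delta_n=\sum_{k\ge n}\frac{\|\E_0(S_k)\|}{k^{3/2}} . \label{MW}
\end{equation}

Merlev\`ede, Peligrad and Peligrad (2012), cited below as MPP, proved that under (\ref{MW}) there is a martingale $M_n$ with stationary differences such that
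\begin{equation}
\|S_n-M_n\|\le C\sqrt n\,\Delta_n . \label{main}
\end{equation}
Under additional conditions they deduced that $S_n-M_n$ is almost surely $o(\sqrt n)$ or $o(\sqrt{n\log\log n})$, improving results of Zhao and Woodroofe (2008) and Cuny (2011). Their proof of (\ref{main}) relies on the maximal inequality of Peligrad and Utev (2005) and on a criterion of Gordin and Peligrad (2011). The almost sure part also uses an ergodic theorem with rate and a further maximal inequality.

Cuny and Merlev\`ede (2014) gave another proof of (\ref{main}), based on the projections $\E_0-\E_{-1}$. They obtained the quenched invariance principle under (\ref{MW}) alone, using a new ergodic theorem with rate and a maximal inequality for stationary sums. Cuny (2017) obtained the almost sure invariance principle under (\ref{MW}) alone. He combined a pathwise chaining inequality, Hopf's maximal inequality, and the weak type inequality for the martingale law of the iterated logarithm of Cuny (2015).

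We shall use none of these tools. The only inequality for partial sums needed for (\ref{main}) and for the approximation $o(\sqrt n)$ is (\ref{doob}). For the two invariance principles under (\ref{MW}) alone we add Birkhoff's theorem and an exponential supermartingale.

Several ingredients are borrowed. Identity (\ref{gordin}) below goes back to Gordin (1969) and Gordin and Lif\v sic (1978). The averages $\theta_m$ are those of Wu and Woodroofe (2004), whose Lemma 5 already sums their dyadic increments when $\|\E_0(S_n)\|=o(\sqrt n\log^{-q}n)$, $q>1$. Maxwell and Woodroofe (2000) use a similar summation for resolvents; see also T\'oth (2013). Section 2 is a direct adaptation of these arguments. Blocks of length $2^j$ at scale $j$ appear in Peligrad, Utev and Wu (2007) and in Cuny (2017). What we have not found in earlier work is Lemma \ref{path}, which shows that the same dyadic increments control the error path by path, and the deduction of the almost sure results from it.

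Section 2 proves (\ref{main}). Section 3 contains the almost sure approximations, Section 4 the limit theorems, and Section 5 an example. Two short auxiliary lemmas are proved in the Appendix.

\section{Martingale approximation in quadratic mean}

\begin{proposition}\label{L2}
Under (\ref{MW}) there is a unique martingale difference $D_0$ such that $M_n=S_n(D_0)$ satisfies (\ref{main}) for all $n\ge1$. One can take $C=132$.
\end{proposition}

We measure the process at dyadic scales by
\[
a_j=2^{-j/2}\max_{1\le l\le 2^j}\|\E_0(S_l)\|,\qquad \tau_r=\sum_{j\ge r}a_j .
\]
Lemma \ref{sub} in the Appendix shows that $\tau_r\le 22\,\Delta_{2^r}$.

On $\LL^2(\F_0)$ consider the contraction $Qg=\E_0(Ug)$, and put $V_k=\sum_{i<k}Q^i$, with $V_0=0$. Since $Q^ig=\E_0(U^ig)$, we have $V_kX_0=\E_0(S_k)$. For $g\in\LL^2(\F_0)$, the variable $d(g)=Ug-Qg$ is a martingale difference. Telescoping gives
\begin{equation}
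S_k((I-Q)g)=S_k(d(g))+g-U^kg , \label{gordin}
\end{equation}
and Pythagoras' theorem gives
\begin{equation}
\|d(g)\|^2=\|g\|^2-\|Qg\|^2\le 2\|g\|\,\|(I-Q)g\| . \label{energy}
\end{equation}
Define
\[
\theta_m=\frac1m\sum_{k=0}^{m-1}V_kX_0,\qquad
g_j=\theta_{2^{j+1}}-\theta_{2^j},\qquad d_j=d(g_j).
\]
As $\theta_1=0$, we have $\theta_{2^r}=\sum_{j<r}g_j$. From $(I-Q)V_k=I-Q^k$ we get
\begin{equation}
X_0=(I-Q)\theta_m+\frac1m V_mX_0 . \label{poisson}
\end{equation}

\begin{lemma}\label{atom}
For $j\ge0$ and $m=2^j$,
\[
\|g_j\|\le \frac{a_j\sqrt m}{2},\qquad
\|(I-Q)g_j\|\le \frac{a_j}{\sqrt m},\qquad \|d_j\|\le a_j .
\]
\end{lemma}

\textbf{Proof.} Since $V_{k+m}-V_k=Q^kV_m$,
\[
g_j=\frac1{2m}\sum_{k=0}^{m-1}Q^kV_mX_0,\qquad
(I-Q)g_j=\frac1{2m}(I-Q^m)V_mX_0 .
\]
The first two bounds follow from $\|V_mX_0\|\le a_j\sqrt m$, and the third follows from (\ref{energy}). $\lozenge$

\bigskip

\textbf{Proof of Proposition \ref{L2}.} By Lemma \ref{atom}, the series
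\[
D_0=\sum_{j\ge0}d_j,\qquad \delta_r=\sum_{j\ge r}d_j=D_0-d(\theta_{2^r})
\]
converge absolutely, in $\LL^2$ and a.s. Their sums are martingale differences, and $\|\delta_r\|\le\tau_r$. For $m=2^r$, (\ref{poisson}) and (\ref{gordin}) give
\begin{equation}
S_k-M_k=(\theta_m-U^k\theta_m)+\frac1m S_k(V_mX_0)-S_k(\delta_r). \label{dec}
\end{equation}
Take $k=n$ and $n\le m<2n$. Both $\theta_m$ and $V_mX_0$ have norm at most $a_r\sqrt m$, so
\[
\|S_n-M_n\|\le 3a_r\sqrt m+\tau_r\sqrt n\le 6\tau_r\sqrt n\le 132\sqrt n\,\Delta_n .
\]
If $D_0'$ also satisfies (\ref{main}), then $\sqrt n\,\|D_0-D_0'\|=o(\sqrt n)$ by (\ref{doob}), so $D_0'=D_0$. $\lozenge$

\section{Almost sure approximations}

From now on $M_n$ is the martingale of Proposition \ref{L2}. We separate the last term of (\ref{dec}) from the others by setting
\[
Z_r=2^{-r/2}\max_{k\le 2^r}|S_k-M_k+S_k(\delta_r)|,\qquad
N_r=2^{-r/2}\max_{k\le 2^r}|S_k(\delta_r)| .
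\]
Then
\begin{equation}
\frac1{\sqrt n}\max_{k\le n}|S_k-M_k|\le\sqrt2\,(Z_r+N_r)
\qquad\text{for } 2^{r-1}<n\le 2^r. \label{block}
\end{equation}

\subsection{An error of order $o(\sqrt n)$}

\begin{proposition}\label{sqrt}
Assume that
\begin{equation}
\sum_{n\ge1}\frac{\Delta_n^2}{n}<\infty . \label{sq}
\end{equation}
Then $S_n-M_n=o(\sqrt n)$ a.s., and for every $\varepsilon>0$,
\[
\sum_{n\ge1}\frac1n\,\PP\Big(\max_{k\le n}|S_k-M_k|>\varepsilon\sqrt n\Big)<\infty .
\]
\end{proposition}

The term $Z_r$ is negligible without the extra assumption (\ref{sq}).

\begin{lemma}\label{path}
Under (\ref{MW}), $\sum_r\PP(Z_r>\varepsilon)<\infty$ for every $\varepsilon>0$. In particular, $Z_r\to0$ a.s.
\end{lemma}

\textbf{Proof.} Let $G_j=\max_{0\le k\le 2^j}|U^kg_j|$. By (\ref{gordin}),
\[
U^kg_j=g_j+S_k(d_j)-S_k((I-Q)g_j).
\]
Hence (\ref{doob}) and Lemma \ref{atom} give
\[
\|G_j\|\le\|g_j\|+2\cdot2^{j/2}\|d_j\|+2^j\|(I-Q)g_j\|\le 4\cdot 2^{j/2}a_j .
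\]
For $r>j$, the variable $Y_{j,r}=2^{-r/2}\max_{0\le k\le 2^r}|U^kg_j|$ is the maximum of $2^{r-j}$ shifts of $2^{-r/2}G_j$. Therefore, for $t>0$,
\begin{equation}
\sum_{r>j}\E(Y_{j,r}-t)^+
\le 2^{-j}\,\E\Big(G_j\sum_{r>j}2^{r/2}\mathbf 1_{\{2^{r/2}<G_j/t\}}\Big)
\le\frac{4\,\|G_j\|^2}{2^jt}\le\frac{64\,a_j^2}{t}, \label{union}
\end{equation}
where we bounded the geometric sum by $4G_j/t$.

Now use (\ref{dec}) and $\theta_{2^r}=\sum_{j<r}g_j$. With $A_r=2^{-3r/2}S_{2^r}(|V_{2^r}X_0|)$, we get
\[
Z_r\le A_r+2\sum_{j<r}Y_{j,r}\le 2\varepsilon\tau_0+\rho_r,
\qquad \rho_r=A_r+2\sum_{j<r}(Y_{j,r}-\varepsilon a_j)^+ .
\]
We have $\E A_r\le a_r$. Together with (\ref{union}) for $t=\varepsilon a_j$, this gives
\[
\sum_r\E\rho_r\le\tau_0+128\,\tau_0/\varepsilon<\infty .
\]
By Markov's inequality, $\sum_r\PP(Z_r>3\varepsilon\tau_0)<\infty$. Since $\varepsilon$ is arbitrary, the lemma follows. $\lozenge$

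\bigskip

\textbf{Proof of Proposition \ref{sqrt}.} As $\Delta_n$ is nonincreasing, (\ref{sq}) implies $\sum_r\Delta_{2^r}^2<\infty$, and so $\sum_r\tau_r^2<\infty$. By (\ref{doob}), $\PP(N_r>\varepsilon)\le4\tau_r^2/\varepsilon^2$. With Lemma \ref{path}, this shows that $\sum_r\PP(Z_r+N_r>2\varepsilon)<\infty$ for every $\varepsilon>0$. Both assertions follow from (\ref{block}): the first by the Borel--Cantelli lemma, and the second because $\sum_{2^{r-1}<n\le2^r}1/n\le1$. $\lozenge$

\bigskip

\textbf{Remark.} Proposition \ref{sqrt} is Proposition 9 of MPP (numbered as in arXiv:1103.6266), without its assumption of a moment of order greater than two. It implies their Proposition 7, which derives from (\ref{sq}) the Ces\`aro convergence of $|S_n-M_n|/\sqrt n$ to zero. It also implies their Proposition 4 and Corollaries 5 and 6. These assume $\sum b_n\Delta_n^2/n<\infty$ for a positive nondecreasing sequence $(b_n)$, which gives (\ref{sq}), and their normalizations are at least a constant multiple of $\sqrt n$. Their Proposition 10 is contained in part (i) of the next result. Their Proposition 8, on normal operators, rests on a different estimate and is not treated here.

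\subsection{The Maxwell--Woodroofe condition alone}

The following statements are due to Cuny (2017) and to Cuny and Merlev\`ede (2014), respectively. The latter authors prove (ii) in a stronger, conditional $\LL^2$ form, which is not needed for the invariance principle.

\begin{proposition}\label{alone}
Assume (\ref{MW}). Then

(i) $S_n-M_n=o(\sqrt{n\log\log n})$ a.s.;

(ii) $\PP_0(\max_{k\le n}|S_k-M_k|>\varepsilon\sqrt n)\to0$ a.s.\ for every $\varepsilon>0$.
\end{proposition}

\textbf{Proof.} By Lemma \ref{path}, $Z_r\to0$ a.s. Conditional dominated convergence then gives $\PP_0(Z_r>\varepsilon)\to0$ a.s. In view of (\ref{block}), only $N_r$ remains to be studied.

Put $B_r=2^{-r}S_{2^r}(\delta_r^2+\E_0\delta_r^2)$. Lemma \ref{exp} in the Appendix states that
\begin{equation}
\PP_0(N_r>x,\ B_r\le y)\le 2e^{-x^2/(2y)}\qquad(x,y>0). \label{tail}
\end{equation}
For $r\ge s$ we have $|\delta_r|\le H_s:=\sum_{j\ge s}|d_j|$, and $\|H_s\|\le\tau_s$. Birkhoff's theorem, applied to $H_s^2+\E_0H_s^2$, gives $\E(\limsup_rB_r)\le2\tau_s^2$. Letting $s\to\infty$, we obtain $B_r\to0$ a.s.

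For (i), take $x=2\varepsilon\sqrt{\log r}$ and $y=\varepsilon^2$. The bound in (\ref{tail}) is then $2r^{-2}$, so the Borel--Cantelli lemma gives $N_r=o(\sqrt{\log r})$ a.s.

For (ii), conditional dominated convergence gives $\PP_0(B_r>y)\to0$ a.s. Hence $\limsup_r\PP_0(N_r>x)\le2e^{-x^2/(2y)}$ a.s., and we let $y\to0$ along a sequence. $\lozenge$

\bigskip

\textbf{Remark.} The same argument shows that $S_n-M_n=o(\sqrt n)$ a.s.\ whenever
\begin{equation}
\sum_{k\ge3}\sqrt{\log\log k}\;\frac{\|\E_0(S_k)\|}{k^{3/2}}<\infty . \label{weight}
\end{equation}
Indeed, Lemma \ref{sub} then gives $\sum_{j\ge2}a_j\sqrt{\log j}<\infty$. Replacing $H_s$ by $\sum_{j\ge s}|d_j|\sqrt{\log j}$, which dominates $|\delta_r|\sqrt{\log r}$ for $r\ge s$, we get $B_r\log r\to0$ a.s. Then (\ref{tail}) with $x=2\varepsilon$ and $y=\varepsilon^2/\log r$ yields $N_r\to0$ a.s.

\section{Quenched limit theorems and the law of the iterated logarithm}

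In this section $T$ is ergodic, $\sigma=\|D_0\|$, and $W$ is a standard Brownian motion. Convergence in distribution under $\PP_0$ refers to a regular version of $\PP_0$. Like MPP, we use two classical facts about martingales with stationary, ergodic, square integrable differences.

(A) Almost surely, $(M_{[nt]}/\sqrt n)_{t\in[0,1]}\Rightarrow\sigma W$ in $D[0,1]$ under $\PP_0$ (see Derriennic and Lin, 2001).

(B) On an enlarged probability space, $W$ can be chosen so that $M_n-W(\sigma^2n)=o(\sqrt{n\log\log n})$ a.s.\ (Strassen, 1967).

The next theorem gives the conclusions of Theorems 11--13 of MPP under (\ref{MW}) alone.

\begin{theorem}\label{limit}
Assume that $T$ is ergodic and that (\ref{MW}) holds. Then

(i) almost surely, $(S_{[nt]}/\sqrt n)_{t\in[0,1]}\Rightarrow\sigma W$ under $\PP_0$;

(ii) almost surely, $n^{-1}\sum_{k=1}^nS_k/\sqrt k\Rightarrow N(0,2\sigma^2/3)$ under $\PP_0$;

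(iii) on an enlarged probability space, $S_n-W(\sigma^2n)=o(\sqrt{n\log\log n})$ a.s., and consequently
\[
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\log\log n}}=\sigma\quad\text{a.s.}
\]
\end{theorem}

\textbf{Proof.} Part (i) follows from (A) and Proposition \ref{alone}(ii), used for rational $\varepsilon$. Part (iii) follows from (B) and Proposition \ref{alone}(i).

For (ii), write $W_n(t)=S_{[nt]}/\sqrt n$. Let $\phi_n(t)=(n/[nt])^{1/2}$ for $t\ge1/n$, and $\phi_n(t)=0$ otherwise. Then
\[
\frac1n\sum_{k=1}^n\frac{S_k}{\sqrt k}=\int_0^1W_n(t)\phi_n(t)\,dt+\frac{W_n(1)}n .
\]
Since $\phi_n(t)\le\sqrt{2/t}$, we have $\phi_n\to t^{-1/2}$ in $\LL^1[0,1]$. By (i), the limit in distribution is $\sigma\int_0^1W(t)t^{-1/2}dt$. This variable is centered Gaussian, with variance $4\sigma^2\int_0^1(1-\sqrt s)^2ds=2\sigma^2/3$. $\lozenge$

\section{Application to linear processes}

Let $\eta_0\in\LL^2(\F_0)$ satisfy $\E_{-1}\eta_0=0$, and let $X_0=\sum_{i\ge0}c_iU^{-i}\eta_0$. Suppose that $c_i=O(1/(iL(i)))$, where $L(i)=(\log i)(\log\log i)^\beta$ and $\beta>0$. Then
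\[
\|\E_0(X_k)\|^2=\|\eta_0\|^2\sum_{i\ge k}c_i^2=O\Big(\frac1{kL(k)^2}\Big),
\]
and the triangle inequality gives $\|\E_0(S_n)\|=O(\sqrt n/L(n))$. Thus (\ref{MW}) holds for $\beta>1$, and Theorem \ref{limit} applies if $T$ is ergodic. For $\beta>3/2$, condition (\ref{weight}) holds as well, so $S_n-M_n=o(\sqrt n)$ a.s.

\section{Appendix}

\subsection{A consequence of subadditivity}

The first lemma is a variant of the subadditivity estimates in Peligrad and Utev (2005) and in MPP.

\begin{lemma}\label{sub}
For all $j,r\ge0$,
\[
a_j\le 11\sum_{2^j\le k<3\cdot2^j}\frac{\|\E_0(S_k)\|}{k^{3/2}},
\qquad \tau_r\le22\,\Delta_{2^r}.
\]
\end{lemma}

\textbf{Proof.} Write $v_k=\|V_kX_0\|=\|\E_0(S_k)\|$ and $m=2^j$. From $V_l=V_{k+l}-Q^lV_k$ we get $v_l\le v_{k+l}+v_k$. For $l\le m$, averaging over $m\le k<2m$ gives
\[
\frac{v_l}{\sqrt m}\le\frac2{m^{3/2}}\sum_{m\le k<3m}v_k
\le 2\cdot3^{3/2}\sum_{m\le k<3m}\frac{v_k}{k^{3/2}} .
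\]
This is the first bound. The second follows because an integer belongs to at most two of the intervals $[2^j,3\cdot2^j)$. $\lozenge$

\subsection{An exponential inequality}

The supermartingale in the next proof is taken from Bercu and Touati (2008, Lemma B.1).

\begin{lemma}\label{exp}
For a martingale difference $\delta$, an integer $m\ge1$ and $x,y>0$,
\[
\PP_0\Big(\max_{k\le m}|S_k(\delta)|>x\sqrt m,\ \ S_m(\delta^2+\E_0\delta^2)\le my\Big)\le2e^{-x^2/(2y)} .
\]
\end{lemma}

\textbf{Proof.} For real $u$ we have $e^{u-u^2/2}\le1+u+u^2/2$. For $u\ge0$ this follows from $u-u^2/2\le\log(1+u)$, and for $u\le0$ from $e^u\le1+u+u^2/2$. Hence
\[
\E_0e^{\lambda\delta-\lambda^2\delta^2/2}\le1+\tfrac12\lambda^2\E_0\delta^2\le e^{\lambda^2\E_0\delta^2/2}.
\]
It follows that $L_k=\exp\big(\lambda S_k(\delta)-\frac12\lambda^2S_k(\delta^2+\E_0\delta^2)\big)$ is a positive supermartingale with $L_0=1$. By optional stopping, $\PP_0(\max_{k\le m}L_k\ge c)\le1/c$. On the event in the statement, $\max_{k\le m}L_k\ge e^{x^2/(2y)}$ for one of the two values $\lambda=\pm x/(y\sqrt m)$. $\lozenge$

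\end{document}
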